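\documentclass[10pt,headings=standardclasses,DIV=15]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}

\title{Mallat's conjecture on multiscale edges for trigonometric polynomial shearlets, band-limited wavelets and the Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiscale edge detector keeps only the positions and values of the modulus maxima of a transform. Mallat conjectured that these data determine the function, and Meyer found wavelets for which they do not. We prove the conjecture for trigonometric polynomial shearlets and arbitrary periodic images. On the real line we prove it on all of $L_2(\R)$ for every wavelet with passband $[a,b]$ and $b\le 3a$. If a coarse approximation is given and the wavelet covers its top octave, then $b\le 4a$ suffices, which includes Meyer's wavelet. Examples show that the constants $3$ and $4$ are best possible. For $b<3a$ the reconstruction is H\"older stable. We also prove the conjecture for the Canny edges of the Gaussian and all periodic or exponentially decaying images in every dimension $d\geq2$.
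\end{abstract}

\section{Introduction}

Much of the information in a signal or an image lies in its singularities, and localized transforms are the standard tool for finding them. In one dimension the large wavelet coefficients gather near the singular points \cite{MH}, and for periodic functions the same can be achieved with trigonometric polynomials \cite{MP}. In two dimensions an edge also has a direction. Guo and Labate showed that continuous \cite{GL09} and discrete \cite{GL18} shearlets detect both the position and the normal of a smooth edge. Schober, Prestin and Stasyuk \cite{SPS} proved upper and lower estimates of this kind for trigonometric polynomial shearlets, which come from the de la Vall\'ee Poussin type wavelets of \cite{BP}. Jumps of higher order were treated in \cite{SP}.

These results say that the transform is large along the edges. An edge detector therefore keeps the points where the modulus of the transform is locally maximal and discards the rest \cite{Canny,MZ,YLEK}. The converse question is whether anything is lost in this step. Marr \cite{Marr} proposed that an image is determined by its multiscale edges, which for him were zero-crossings. Mallat and Zhong \cite{MZ} described edges by the positions and values of the modulus maxima of a dyadic wavelet transform, and they obtained very accurate numerical reconstructions. The statement that these data determine the function is known as Mallat's conjecture.

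Meyer disproved the conjecture for particular wavelets, see \cite[Chapter 8]{JMR}, and Berman and Baras \cite{BB} found discrete counterexamples. This left the problem of finding wavelets for which it is true. The closest positive result is due to Kicey and Lennard \cite{KL}. They obtained uniqueness and a convergent algorithm for band-limited signals and wavelets, but they allow extra sampling points to be added to the maxima. For zero-crossings, Logan \cite{Logan} proved uniqueness for signals of less than one octave under an additional condition on their complex zeros. Hummel and Moniot \cite{HM} used the heat equation to recover an image from zero-crossings and gradients at a continuum of scales. Allen and Kon \cite{AK} proved Marr's conjecture for exponentially decaying functions of one variable. We know of no earlier proof, for any wavelet, that the dyadic modulus maxima alone determine every function in $L_2(\R)$.

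In this paper we give such a proof, and we determine the exact bandwidth up to which it is possible. Theorem~\ref{thm:shear} shows that the edges found by trigonometric polynomial shearlets determine every periodic image, with no smoothness assumption. Theorem~\ref{thm:line} treats wavelets on the real line. For narrower windows, Theorem~\ref{thm:stable} and the last part of Theorem~\ref{thm:line} give stability with constants that do not depend on the number of scales. Theorem~\ref{thm:gauss} settles the conjecture for the Gaussian, that is, for the multiscale Canny detector.

The band-limited results rest on a count of zeros. A function without low frequencies changes sign often. This is the Sturm--Hurwitz theorem, see \cite{EN} for its history and its versions on the line. We use it twice. First, it shows that a transform has many modulus maxima, and at each of them the difference of two transforms with the same edges has a double zero. Second, it shows that this difference also has many sign changes. Together these are more zeros than its bandwidth permits. The window functions of \cite{SPS} turn out to lie exactly on the border of this argument. On the line we replace the count by estimates for Blaschke products, which cover the borderline case and also yield stability.

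The plan is as follows. Section~\ref{sec:shear} introduces the shearlets and their edges, and Section~\ref{sec:main} states the main results. The examples in Section~\ref{sec:examples} show that the bandwidth conditions are sharp. Section~\ref{sec:aux} collects the auxiliary lemmata, and the theorems are proved in Section~\ref{sec:proofs}. We close with extensions and with the questions that remain open.

\section{Trigonometric polynomial shearlets and their edges}\label{sec:shear}

All signals and images are real-valued. We put $\T:=\R/2\pi\Z$, denote Fourier coefficients by $c_{\bk}(f)$, and write $\widehat f(\xi):=\int_\R f(x)\e^{-\I x\xi}\dd x$ on the line. The support of the Fourier transform is called the spectrum.

Let $\frac12<c\le\frac23$. We write $g\in\mathcal W_c$ if $g$ is continuous, even, nonincreasing on $[0,\infty)$, positive on $(-c,c)$, zero elsewhere, and $\sum_{z\in\Z}g(x+z)=1$ for all $x$. The windows of \cite{SPS} correspond to $c=\frac23$. Such a function equals $1$ on $[c-1,1-c]$, and $g(\frac12)=\frac12$. Hence $\widetilde g(x):=g(\frac x2)-g(x)$ satisfies
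\begin{equation}\label{eq:gtilde}
\widetilde g(x)=0\ \text{ unless }1-c<\abs x<2c,\qquad
\widetilde g(x)>0\ \text{ for }c\le\abs x<2c,\qquad
\widetilde g(x)\ge\tfrac12\ \text{ for }\tfrac12\le\abs x\le1 .
\end{equation}
For $j\in\mathbb N_0$, $N_j:=2^{\lfloor j/2\rfloor}$ and $\ell\in\Z$ with $\abs\ell\le N_j$ we define
\begin{equation*}
\Psi^{(\mathrm h)}_{j,\ell}(\bk):=\widetilde g(2^{-j}k_1)\,g\bigl(2^{-j}(N_jk_2-\ell k_1)\bigr),\qquad
\Psi^{(\mathrm v)}_{j,\ell}(k_1,k_2):=\Psi^{(\mathrm h)}_{j,\ell}(k_2,k_1).
\end{equation*}
The shearlet transform of $f\in L_1(\T^2)$ consists of the real trigonometric polynomials
\begin{equation*}
S^{(i)}_{j,\ell}f(\bx):=\sum_{\bk\in\Z^2}c_{\bk}(f)\,\Psi^{(i)}_{j,\ell}(\bk)\,\e^{\I\bk^{\mathrm T}\bx},\qquad i\in\{\mathrm h,\mathrm v\}.
\end{equation*}
For even $j$, the shearlet coefficients estimated in \cite{SPS} are values of these functions. We include the odd scales as well, so that neighboring scales overlap. Then
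\begin{equation}\label{eq:frame}
\tfrac1{16}\le\sum_{i,j,\ell}\Psi^{(i)}_{j,\ell}(\bk)^2\le16\qquad\text{for }\bk\in\Z^2\setminus\{\mathbf 0\}.
\end{equation}
Indeed, for each $i$ at most two scales and at most four shears per scale contribute. For the lower bound let $\abs{k_1}\ge\abs{k_2}$, choose $j$ with $2^{j-1}\le\abs{k_1}\le2^j$, and choose $\ell$ with $\abs{N_jk_2-\ell k_1}\le\abs{k_1}/2$. Both factors of $\Psi^{(\mathrm h)}_{j,\ell}(\bk)$ are then at least $\frac12$.

For a smooth function $p$ of one variable, let $M(p)$ be the set of points $\lambda$ with $p(\lambda)\neq0$ at which $\abs p$ has a local maximum. We say that $p_1$ and $p_2$ have \emph{the same modulus maxima} if $M(p_1)=M(p_2)$ and $p_1=p_2$ on this set. In that case $w:=p_1-p_2$ satisfies
\begin{equation}\label{eq:double}
w(\lambda)=w'(\lambda)=0\qquad\text{for all }\lambda\in M(p_1)\cup M(p_2).
\end{equation}
In general we measure the mismatch of the modulus maxima at scale $j$ by
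\begin{equation*}
d_j(p_1,p_2)^2:=2^{-j}\sum_{\lambda\in M(p_1)\cup M(p_2)}\Bigl(\abs{w(\lambda)}^2+4^{-j}\abs{w'(\lambda)}^2\Bigr).
\end{equation*}
For periodic functions the sum is taken over one period.

The horizontal shearlets oscillate in $x_1$ and the vertical ones in $x_2$. We look for maxima in these directions, so we consider the \emph{profiles}
\begin{equation*}
P^{(\mathrm h)}_{j,\ell,s}f(t):=S^{(\mathrm h)}_{j,\ell}f(t,s),\qquad P^{(\mathrm v)}_{j,\ell,s}f(t):=S^{(\mathrm v)}_{j,\ell}f(s,t),\qquad s\in\T .
\end{equation*}
As $s$ varies, their modulus maxima trace out the edge curves at scale $j$ and shear $\ell$. Two images have \emph{the same shearlet edges} if all corresponding profiles have the same modulus maxima.

\section{Main results}\label{sec:main}

We begin with the two theorems on shearlets.

\begin{theorem}\label{thm:shear}
Let $g\in\mathcal W_c$ with $\frac12<c\le\frac23$. If $f_1,f_2\in L_1(\T^2)$ have the same shearlet edges, then $f_1-f_2$ is constant.
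\end{theorem}

\begin{theorem}\label{thm:stable}
Let $g\in\mathcal W_c$ with $\frac12<c<\frac35$. There are $C>0$ and $\gamma\in(0,1)$, depending only on $c$, such that all $f_1,f_2\in L_2(\T^2)$ with equal mean values satisfy
\begin{equation}\label{eq:holder}
\norm{f_1-f_2}_2\le C\,D^{\gamma}\bigl(\norm{f_1}_2+\norm{f_2}_2\bigr)^{1-\gamma},
\end{equation}
where
\begin{equation*}
D^2:=\sum_{i,j,\ell}\int_{\T}d_j\bigl(P^{(i)}_{j,\ell,s}f_1,P^{(i)}_{j,\ell,s}f_2\bigr)^2\dd s .
\end{equation*}
\end{theorem}

The original setting of the conjecture is the real line. We call a real Schwartz function $\psi$ a \emph{wavelet with passband} $[a,b]$, where $0<a<b$, if
\begin{equation}\label{eq:adm}
\operatorname{supp}\widehat\psi\subset\{a\le\abs\xi\le b\}\qquad\text{and}\qquad\inf_{\xi\ne0}\sum_{j\in\Z}\bigl\lvert\widehat\psi(2^{-j}\xi)\bigr\rvert^2>0 .
\end{equation}
Its dyadic wavelet transform is $W_jf:=f*2^j\psi(2^j\cdot)$ for $j\in\Z$.

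\begin{theorem}\label{thm:line}
Let $\psi$ be a wavelet with passband $[a,b]$ and let $f_1,f_2\in L_2(\R)$.
\begin{enumerate}
\item[(i)] Let $b\le3a$. If $W_jf_1$ and $W_jf_2$ have the same modulus maxima for all $j\in\Z$, then $f_1=f_2$.
\item[(ii)] Let $b\le4a$ and $\widehat\psi(\xi)\neq0$ for $\frac b2<\abs\xi<b$. Suppose that for some $J\in\Z$ we have $\widehat f_1=\widehat f_2$ on $\{\abs\xi\le2^{J-1}b\}$, and that $W_jf_1$ and $W_jf_2$ have the same modulus maxima for all $j\ge J$. Then $f_1=f_2$.
\item[(iii)] Let $b<3a$. Then \eqref{eq:holder} holds with $D^2:=\sum_{j\in\Z}d_j(W_jf_1,W_jf_2)^2$ and with constants $C>0$, $\gamma\in(0,1)$ that depend only on $\psi$.
\end{enumerate}
The constants $3$ in (i) and $4$ in (ii) cannot be replaced by larger ones.
\end{theorem}

The smooth orthonormal wavelets of Meyer have passband $[\pi-\delta,2\pi+2\delta]$ with $0<\delta\le\frac\pi3$. Part (i) applies to them if $\delta\le\frac\pi5$. Part (ii) applies to the classical choice $\delta=\frac\pi3$ with a strictly monotone transition function. The data in (ii), namely the maxima at fine scales and one coarse approximation, are of the kind stored in \cite{MZ}.

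Finally we consider the Gaussian $G_\sigma(\bx):=(\pi\sigma^2)^{-d/2}\e^{-\abs{\bx}^2/\sigma^2}$. For a smooth function $u$ on $\R^d$, let $E(u)$ be the set of its \emph{Canny edge points}. These are the points $\bx$ with $\nabla u(\bx)\ne\mathbf 0$ for which $s\mapsto\abs{\nabla u(\bx+s\nabla u(\bx))}$ has a local maximum at $s=0$.

\begin{theorem}\label{thm:gauss}
Let $d\ge2$. Suppose that either $f_1,f_2\in L_1(\T^d)$, or $\e^{\varepsilon\abs\cdot}f_1,\e^{\varepsilon\abs\cdot}f_2\in L_1(\R^d)$ for some $\varepsilon>0$. Let $\sigma_n\to\infty$, for example $\sigma_n=2^n$. Assume that for every $n$ we have $E(G_{\sigma_n}*f_1)=E(G_{\sigma_n}*f_2)$, and that the gradients of $G_{\sigma_n}*f_1$ and $G_{\sigma_n}*f_2$ agree on this set. Then $f_1-f_2$ is constant in the periodic case and zero in the other case.
\end{theorem}

\section{Examples}\label{sec:examples}

In this section we prove the last assertion of Theorem~\ref{thm:line}. Let $\zeta\ne0$ be a complex Schwartz function with spectrum in $[1-\varepsilon,1+\varepsilon]$, and let $p$ be the real Schwartz function with $p'=\zeta+\overline\zeta$. For a real Schwartz function $v$ put
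\begin{equation*}
w:=(p')^2v,\qquad f_1:=p,\qquad f_2:=p+\kappa w .
\end{equation*}
Then $f_2'=p'\,\bigl(1+\kappa(2p''v+p'v')\bigr)$, and the second factor is positive for small $\kappa>0$. So $f_1'$ and $f_2'$ have the same sign everywhere, and $f_1=f_2$ at the critical points. Hence $f_1$ and $f_2$ have the same modulus maxima. We obtain a counterexample as soon as $w\neq0$ and
\begin{equation}\label{eq:example}
W_0p=p,\qquad W_0w=w,\qquad W_jw=0\quad\text{for }j\ne0 .
\end{equation}
In both examples $\widehat\psi$ is smooth, even and nonnegative, and we describe it for $\xi>0$.

First let $v:=p$. The positive spectrum of $w$ lies in the intervals $J_1$ and $J_3$ of radius $3\varepsilon$ around $1$ and $3$. Let $\widehat\psi=1$ on $J_1\cup J_3$ and $\widehat\psi=0$ on $2J_1\cup\frac12J_3$. Let $\widehat\psi$ be positive on the rest of $(1-4\varepsilon,3+4\varepsilon)$ and zero outside. For small $\varepsilon$, both \eqref{eq:adm} and \eqref{eq:example} hold. Since $b/a\to3$ as $\varepsilon\to0$, the constant in (i) is sharp.

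Next let $t>0$ be small and $\varepsilon$ much smaller than $t$. For $v(x):=\operatorname{Re}\bigl[\e^{\I tx}(3\zeta^2-2\zeta\overline\zeta+\overline\zeta{}^2)\bigr]$, expanding the product gives
\begin{equation*}
w(x)=\operatorname{Re}\Bigl[\e^{\I tx}\bigl(3\zeta^4+4\zeta^3\overline\zeta+\overline\zeta{}^4\bigr)\Bigr].
\end{equation*}
Thus $w\ne0$, and its positive spectrum lies within $4\varepsilon$ of the points $4+t$, $2+t$ and $4-t$. Put $a:=1-\frac t8$ and $b:=4+\frac{3t}2$. Let $\widehat\psi$ be supported in $[a,b]$, positive on $[\frac b2,b)$, and equal to $1$ near $1$, $2+t$ and $4\pm t$. Let it vanish near $1+\frac t4$, $1+\frac t2$ and $2\pm\frac t2$. These four points are smaller than $\frac b2$, and they are the only other dyadic multiples of $2+t$ and $4\pm t$ in $[a,b]$. So \eqref{eq:adm} and \eqref{eq:example} hold, and $\widehat f_1=\widehat f_2$ on $[-\frac b2,\frac b2]$. Since $b/a\to4$ as $t\to0$, the constant in (ii) is sharp.

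\section{Auxiliary results}\label{sec:aux}

We start with the count of zeros in the periodic case.

\begin{lemma}\label{lem:count}
Let $a,\alpha,\beta>0$ and $\beta-\alpha\le2a$. Let $p\ne0$ be a real trigonometric polynomial whose frequencies satisfy $\abs k>a$. Let $w$ be a real trigonometric polynomial whose frequencies satisfy $\alpha\le\abs k<\beta$. If $w=w'=0$ on $M(p)$, then $w=0$.
\end{lemma}
\begin{proof}
Suppose that a nonzero real trigonometric polynomial changes sign exactly at $t_1,\dots,t_{2m}$ in one period. Its product with $\prod_n\sin\frac{t-t_n}2$ has constant sign and hence a nonzero integral. So it has a frequency $k$ with $\abs k\le m$. This is the Sturm--Hurwitz theorem.

It follows that $p$ has more than $2a$ sign changes per period. Between two consecutive ones lies a point of $M(p)$. If $w\ne0$, then $w$ has at least $2\alpha$ zeros of odd order. A zero of odd order that belongs to $M(p)$ has order at least three. Counted with multiplicity, $w$ therefore has more than $2\alpha+4a\ge2\beta$ zeros per period. This is impossible for a trigonometric polynomial of degree less than $\beta$.
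\end{proof}

On the line we work in a disc $\abs z\le R$ with $R\ge2$. We write $z=x+\I y$ and denote the upper half of the boundary circle by $\Gamma_R$. Let $h$ be entire and $p=2\operatorname{Re}h$ on $\R$. Let $T$ be holomorphic in the disc, continuous up to the boundary and real on $[-R,R]$. Cauchy's theorem gives
\begin{equation}\label{eq:contour}
\abs{\int_{-R}^Rp\,T\dd x}=2\abs{\operatorname{Re}\int_{\Gamma_R}h\,T\dd z}\le2\pi R\,\max_{\Gamma_R}\abs{hT}.
\end{equation}
The test functions $T$ will be built from two kinds of factors. For a finite set $\Lambda\subset(-R,R)$ let
\begin{equation*}
B_\Lambda(z):=\prod_{\lambda\in\Lambda}\frac{R(z-\lambda)}{R^2-\lambda z},
\end{equation*}
with $B_\emptyset:=1$. This Blaschke product has modulus one on the circle. It is real on $[-R,R]$ and changes sign exactly at the points of $\Lambda$.

For a real Lipschitz function $\omega$ on $[0,R]$ let $O_\omega:=\e^{U}$, where $U$ is holomorphic in the disc, $U(0)$ is real, and $\operatorname{Re}U=\omega(\abs y)$ on the circle. Since the boundary values are Lipschitz, $U$ is continuous on the closed disc. By symmetry, $U$ is real on $[-R,R]$. At points of $[-1,1]$ the Poisson kernel differs from $1$ by at most $4/R$. Hence
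\begin{equation}\label{eq:outer}
0<O_\omega\le\e^{\max\omega}\ \text{ on }[-R,R],\qquad
O_\omega\ge\exp\Bigl(\overline\omega-\tfrac4R\max\abs\omega\Bigr)\ \text{ on }[-1,1],
\end{equation}
where $\overline\omega:=U(0)=\frac2\pi\int_0^{\pi/2}\omega(R\sin\theta)\dd\theta$.

The next lemma says that a function without low frequencies has many modulus maxima, in the sense that their Blaschke product is small.

\begin{lemma}\label{lem:many}
Let $h$ be entire and $p=2\operatorname{Re}h$ on $\R$. Let $\omega$ be Lipschitz with $0\le\omega\le LR$, and assume $\abs{h(z)}\le K\e^{-\omega(y)}$ on $\Gamma_R$. Let $I\subset[-1,1]$ be an interval of positive length such that $\abs p\ge\eta>0$ at all real points within distance $\abs I$ of $I$. Then there is a finite set $\Lambda\subset M(p)\cap(-R,R)$ on which $p$ alternates in sign and $\abs p\ge\tau:=K\e^{-\max\omega}$, such that
\begin{equation*}
\int_I\abs{B_\Lambda}\dd x\le C(L)\,\frac{KR^2}{\eta\abs I}\,\e^{-\overline\omega}.
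\end{equation*}
\end{lemma}
\begin{proof}
The set $\{x\in[-R,R]:\abs{p(x)}\ge\tau\}$ has finitely many components. Whenever $p$ has opposite signs on two consecutive components, we choose a zero of $p$ between them. Let $Z=\{z_1<\dots<z_n\}$ be the set of the chosen zeros. For a suitable $\epsilon\in\{-1,1\}$ we have $\epsilon\,pB_Z\ge0$ wherever $\abs p\ge\tau$. Therefore $\abs{pB_Z}\le\epsilon\,pB_Z+2\tau$ on $[-R,R]$. We apply \eqref{eq:contour} with $T=B_ZO_\omega$ and use \eqref{eq:outer} to get
\begin{equation}\label{eq:BZ}
\int_{-R}^R\abs{pB_Z}\,O_\omega\dd x\le2\pi RK+4R\tau\,\e^{\max\omega}\le11RK .
\end{equation}

For $1\le m<n$ let $\lambda_m$ be a point where $\abs p$ attains its maximum over $[z_m,z_{m+1}]$, and let $\Lambda$ be the set of these points. By construction $\Lambda\subset M(p)$, the values $p(\lambda_m)$ alternate in sign, and $\abs{p(\lambda_m)}\ge\tau$.

Fix $x\in I$. The function $\rho(t):=R\abs{x-t}/(R^2-xt)$ decreases on $(-R,x]$ and increases on $[x,R)$. Hence $\rho(\lambda_m)\le\rho(z_m)$ if $\lambda_m\le x$, and $\rho(\lambda_m)\le\rho(z_{m+1})$ if $\lambda_m>x$. If $n\geq1$, these comparisons use every point of $Z$ exactly once, except for one point $z_*$. Since $p(z_*)=0$, we have $\rho(z_*)\ge\abs I/(2R)$. It follows that
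\begin{equation*}
\abs{B_\Lambda(x)}\le\frac{2R}{\abs I}\,\abs{B_Z(x)},\qquad x\in I,
\end{equation*}
and this is trivially true for $n=0$. Now restrict the integral in \eqref{eq:BZ} to $I$, where $\abs p\ge\eta$ and $O_\omega\ge\e^{\overline\omega-4L}$.
\end{proof}

In the opposite direction, a function of small bandwidth has few double zeros. We allow a small polynomial correction $q$, which is needed for stability.

\begin{lemma}\label{lem:few}
Let $0\le\alpha\le\beta$. Let $w$ and $h_w$ be entire with $w=2\operatorname{Re}h_w$ on $\R$, and assume $\abs{h_w(z)}\le K\e^{-\alpha y}$ and $\abs{w(z)}\le K\e^{\beta y}$ on $\Gamma_R$. Let $\Lambda\subset(-R,R)$ be finite. Let $q$ be a real polynomial with $\abs q\le K\e^{-\beta R}$ in the disc, such that $w-q$ vanishes to order at least two at each point of $\Lambda$. If $\abs{w-q}\ge\eta>0$ on an interval $I\subset[-1,1]$, then
\begin{equation*}
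\int_IB_\Lambda^{-2}\dd x\le C(\beta)\,\frac{K^2R}{\eta^2}\,\e^{2(\beta-\alpha)R/\pi}.
\end{equation*}
\end{lemma}
\begin{proof}
The function $V:=(w-q)B_\Lambda^{-2}$ is holomorphic on the closed disc and real on $[-R,R]$. On the circle $\abs V\le2K\e^{\beta\abs y}$, so $\abs V\le2K\e^{\beta R}$ in the disc. Put $\omega(y):=-(\beta-\alpha)y$ and $T:=VO_\omega$. Then $\abs{h_wT}\le2K^2$ on $\Gamma_R$ and $\abs{qT}\le2K^2$ on $[-R,R]$. By \eqref{eq:contour},
\begin{equation*}
\int_{-R}^R\frac{(w-q)^2}{B_\Lambda^2}\,O_\omega\dd x=\int_{-R}^Rw\,T\dd x-\int_{-R}^Rq\,T\dd x\le(4\pi+4)RK^2 .
\end{equation*}
The integrand on the left is nonnegative. We restrict it to $I$ and apply \eqref{eq:outer} with $\overline\omega=-2(\beta-\alpha)R/\pi$.
\end{proof}

H\"older's inequality gives $\abs I^3\le\bigl(\int_I\abs{B_\Lambda}\bigr)^2\int_IB_\Lambda^{-2}$. So whenever both lemmata apply with the same $R$, $K$, $I$, $\eta$ and $\Lambda$, we have
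\begin{equation}\label{eq:key}
\eta^4\abs I^5\le C(L,\beta)\,K^4R^5\exp\Bigl(\tfrac2\pi(\beta-\alpha)R-2\overline\omega\Bigr),
\end{equation}
where $\omega$ is the weight from Lemma~\ref{lem:many}. The first consequence is the analog of Lemma~\ref{lem:count} on the line.

\begin{lemma}\label{lem:exact}
Let $\psi$ be a wavelet with passband $[a,b]$, let $f\in L_2(\R)$, and suppose that $p:=f*\psi\ne0$. Let $w\in L_2(\R)$ be real with spectrum in $\{\alpha\le\abs\xi\le\beta\}$, where $0<\alpha\le\beta\le\alpha+2a$. If $w=w'=0$ on $M(p)$, then $w=0$.
\end{lemma}
\begin{proof}
Assume $w\ne0$. Both functions are entire, so after a translation $p(0)w(0)\ne0$. Choose an interval $I\subset[-1,1]$ around $0$ and $\eta>0$ such that $\abs p\ge\eta$ and $\abs w\ge\eta$ within distance $\abs I$ of $I$. Put
\begin{equation*}
h(z):=\frac1{2\pi}\int_a^b\widehat f(\xi)\,\widehat\psi(\xi)\,\e^{\I z\xi}\dd\xi,\qquad
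h_w(z):=\frac1{2\pi}\int_\alpha^\beta\widehat w(\xi)\,\e^{\I z\xi}\dd\xi .
\end{equation*}
Since $\widehat\psi$ is smooth and vanishes on $[0,a]$, we have $\lvert\widehat\psi(\xi)\rvert\le C(\xi-a)^3$ on $[a,b]$. By the Cauchy--Schwarz inequality there is a constant $K$ such that
\begin{equation*}
\abs{h(z)}\le K\e^{-ay}(1+y)^{-3},\qquad\abs{h_w(z)}\le K\e^{-\alpha y},\qquad\abs{w(z)}\le K\e^{\beta y}\qquad\text{for }y\ge0 .
\end{equation*}
For every $R\ge2$ we can thus apply Lemma~\ref{lem:many} with $\omega(y):=ay+3\log(1+y)$ and $L:=a+3$, and then Lemma~\ref{lem:few} with $q=0$. The mean value of $\log\sin\theta$ on $[0,\frac\pi2]$ is $-\log2$, so $\overline\omega\ge\frac2\pi aR+3\log\frac R2$. Because $\beta-\alpha\le2a$, inequality \eqref{eq:key} yields $\eta^4\abs I^5\le C/R$ with $C$ independent of $R$. This is false for large $R$.
\end{proof}

The second consequence is a stability estimate at a single scale.

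\begin{lemma}\label{lem:stable}
Let $0<a<b<3a$. There are $C,\mu,\nu>0$, depending only on $a$ and $b$, with the following property. Let $j\in\Z$, and let $p_1,p_2$ be real functions, both in $L_2(\R)$ or both in $L_2(\T)$, with spectrum in $\{2^ja\le\abs\xi\le2^jb\}$. Then for all $R\ge2$,
\begin{equation}\label{eq:onescale}
\norm{p_1-p_2}_2\le C\e^{-\mu R}\bigl(\norm{p_1}_2+\norm{p_2}_2\bigr)+C\e^{\nu R}\,d_j(p_1,p_2).
\end{equation}
\end{lemma}
\begin{proof}
Fix $0<\alpha<a$ and $\beta>b$ with $\beta<3\alpha$. Let $p_1,p_2$ be real and bounded with spectrum in $\{a\le\abs\xi\le b\}$. Put $w:=p_1-p_2$ and
\begin{equation*}
m(x):=\int_\R\frac{\abs{p_1(t)}+\abs{p_2(t)}}{(1+\abs{x-t})^2}\dd t,\qquad
\delta(x):=\max_{\substack{\lambda\in M(p_1)\cup M(p_2)\\ \abs{\lambda-x}<R}}\bigl(\abs{w(\lambda)}+\abs{w'(\lambda)}\bigr),
\end{equation*}
where an empty maximum is zero. We claim that
\begin{equation}\label{eq:pointwise}
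\abs{w(x)}\le C\e^{-\mu R}\,m(x)+C\e^{13\beta R}\,\delta(x),\qquad x\in\R .
\end{equation}
This implies the lemma. Indeed, apply \eqref{eq:pointwise} to the functions $p_1(2^{-j}\cdot)$ and $p_2(2^{-j}\cdot)$, and take $L_2$-norms over $\R$ or over one period. The term with $m$ is estimated by Young's inequality. The integral of $\delta^2$ is at most $4R\sum_\lambda(\abs{w(\lambda)}^2+\abs{w'(\lambda)}^2)$, since each $\lambda$ affects only an interval of length $2R$. Scaling back gives \eqref{eq:onescale} with $\nu=14\beta$.

To prove \eqref{eq:pointwise} we may assume $x=0$, $m(0)=1$ and $w(0)\neq0$. We write $\delta:=\delta(0)$. Let $\chi$ be smooth, supported in $[\alpha,\beta]$ and equal to $1$ near $[a,b]$, and let $\check\chi$ be its inverse Fourier transform. Integration by parts gives
\begin{equation*}
\abs{\check\chi(z)}\le C(1+\abs z)^{-2}\max\bigl(\e^{-\alpha y},\e^{-\beta y}\bigr).
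\end{equation*}
Each $p\in\{p_1,p_2,w\}$ is the restriction of the entire function $h(z)+\overline{h(\overline z)}$, where $h:=p*\check\chi$. From $m(0)=1$ we obtain
\begin{equation}\label{eq:growth}
\abs{h(z)}\le C_0(1+\abs z)^2\e^{-\alpha y}\quad(y\ge0),\qquad\qquad\abs{p(z)}\le C_0(1+\abs z)^2\e^{\beta\abs y}\quad(z\in\mathbb C).
\end{equation}
In particular $\abs p\le C_1$ and $\abs{p'}\le C_1$ on $[-1,1]$.

Put $\eta:=\abs{w(0)}/4\le C_1/4$. By symmetry we may assume $\abs{p_1(0)}\ge2\eta$. Let $I:=[-\frac\eta{3C_1},\frac\eta{3C_1}]$. Within distance $\abs I$ of $I$ we have $\abs{p_1}\ge\eta$ and $\abs w\ge3\eta$. We apply Lemma~\ref{lem:many} to $p_1$ with $K:=C_0(1+R)^2$ and $\omega(y):=\alpha y$. It gives a set $\Lambda=\{\lambda_1<\dots<\lambda_n\}\subset M(p_1)\cap(-R,R)$ on which $p_1$ alternates in sign and $\abs{p_1}\ge K\e^{-\alpha R}$.

Let $q$ be the Hermite polynomial that interpolates $w$ and $w'$ on $\Lambda$, with $q=0$ if $n=0$. In terms of the Lagrange basis polynomials $L_1,\dots,L_n$ it reads
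\begin{equation*}
q(z)=\sum_{r=1}^n\Bigl[w(\lambda_r)\bigl(1-2L_r'(\lambda_r)(z-\lambda_r)\bigr)+w'(\lambda_r)(z-\lambda_r)\Bigr]L_r(z)^2 .
\end{equation*}
To estimate $q$ we must show that the nodes do not cluster too much. Because $p_1$ alternates on $\Lambda$, all terms of its divided difference have the same sign. Cauchy's estimate on circles of radius $3R$ and \eqref{eq:growth} therefore give
\begin{equation*}
\sum_{r=1}^n\frac{\abs{p_1(\lambda_r)}}{\prod_{s\ne r}\abs{\lambda_r-\lambda_s}}
=\bigl\lvert p_1[\lambda_1,\dots,\lambda_n]\bigr\rvert
\le\max_{[-R,R]}\frac{\bigl\lvert p_1^{(n-1)}\bigr\rvert}{(n-1)!}
\le\frac{16K\e^{3\beta R}}{(3R)^{n-1}} .
\end{equation*}
Hence $\sum_r\abs{L_r(z)}\le16\e^{4\beta R}$ for $\abs z\le2R$. Another use of Cauchy's estimate gives $\abs{L_r'(\lambda_r)}\le16\e^{4\beta R}/R$. It follows that
\begin{equation*}
\abs{q(z)}\le C_2R\,\e^{12\beta R}\,\delta\qquad\text{for }\abs z\le R .
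\end{equation*}

We distinguish three cases. If $C_2R\,\e^{12\beta R}\delta>K\e^{-\beta R}$, then $\e^{13\beta R}\delta\ge C_0/C_2$, and \eqref{eq:pointwise} follows from $\abs{w(0)}\le C_1$. If $\eta\le K\e^{-\beta R}$, then \eqref{eq:pointwise} holds for any $\mu<\beta$. In the remaining case we have $\abs q\le K\e^{-\beta R}<\eta$ in the disc, so $\abs{w-q}\ge\eta$ on $I$. Then Lemma~\ref{lem:few} applies, and \eqref{eq:key} with $\overline\omega=\frac2\pi\alpha R$ gives
\begin{equation*}
\eta^9\le CR^{13}\,\e^{-2(3\alpha-\beta)R/\pi}.
\end{equation*}
Since $3\alpha>\beta$, this proves \eqref{eq:pointwise} for sufficiently small $\mu>0$.
\end{proof}

The last lemma is needed for the Gaussian. It shows that Canny edges survive a passage to the limit, even if the maxima are degenerate.

\begin{lemma}\label{lem:canny}
Let $\phi$ be a bounded real-analytic function on $\R^d$, $d\geq2$, such that $\abs{\nabla\phi}$ attains a positive maximum. Let $u_n$ be smooth functions which converge to $\phi$ locally uniformly with all derivatives. Let $X$ be the set of all accumulation points of sequences $(\bx_n)$ with $\bx_n\in E(u_n)$ for all large $n$. Then there are an open set $V$, on which $\nabla\phi\neq\mathbf 0$, and an analytic submersion $\Pi:V\to\R^{d-1}$, whose fibers are integral curves of $\nabla\phi$, such that $\Pi(X\cap V)$ has nonempty interior.
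\end{lemma}
\begin{proof}
Let $\Phi$ and $\Phi_n$ be the flows of $\nabla\phi$ and $\nabla u_n$. Put $e:=\abs{\nabla\phi}^2$ and $e_n:=\abs{\nabla u_n}^2$, and let $\bx_0$ be a maximum point of $e$. The analytic function $s\mapsto e(\Phi(s,\bx_0))$ is the derivative of the bounded function $s\mapsto\phi(\Phi(s,\bx_0))$, so it is not constant. It therefore has a strict local maximum at $s=0$.

We can thus choose $s_0>0$ and a small open $(d-1)$-dimensional disc $Y$, centered at $\bx_0$ and orthogonal to $\nabla\phi(\bx_0)$, with two properties. First, $\Phi$ is an analytic diffeomorphism from a neighborhood of $[-s_0,s_0]\times\overline Y$ onto an open set $V$. Second, $e(\Phi(\pm s_0,\by))<e(\by)$ for $\by\in\overline Y$. Let $\Pi$ be the second component of the inverse map. For large $n$, the map $\Phi_n$ is a local diffeomorphism on $[-s_0,s_0]\times Y$, and
\begin{equation*}
m_n(\by):=\max_{\abs s\le s_0}e_n(\Phi_n(s,\by)),\qquad\by\in Y,
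\end{equation*}
is attained only at interior values of $s$. We call the corresponding points $\Phi_n(s,\by)$ maximizers.

We claim that over every ball $Y'\subset Y$ there is a maximizer in $E(u_n)$. At a maximizer, the first and second derivatives of $e_n$ along the flow give
\begin{equation*}
\nabla e_n^{\mathrm T}\,\nabla u_n=0,\qquad\qquad\nabla u_n^{\mathrm T}\,\nabla^2e_n\,\nabla u_n+\tfrac12\abs{\nabla e_n}^2\le0 .
\end{equation*}
If $\nabla e_n\ne\mathbf 0$ there, then $e_n$ has a strict local maximum along the straight line in direction $\nabla u_n$, and the point lies in $E(u_n)$. Otherwise all maximizers over $Y'$ are critical points of $e_n$. Let $\by\in Y'$ be a point where the Lipschitz function $m_n$ is differentiable, and let $\Phi_n(s,\by)$ be a maximizer. The function $e_n(\Phi_n(s,\cdot))$ touches $m_n$ from below at $\by$, so $\nabla m_n(\by)=\mathbf 0$. Thus $m_n$ is constant on $Y'$. Every maximizer over $Y'$ is then a local maximum point of $e_n$ in $\R^d$, and so it lies in $E(u_n)$. This proves the claim.

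For $\by\in Y$ we can now choose $\by_n\to\by$ and $\abs{s_n}\le s_0$ with $\Phi_n(s_n,\by_n)\in E(u_n)$. A subsequence converges to a point of $X\cap V$ on the fiber over $\by$. Hence $Y\subset\Pi(X\cap V)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
Put $u:=f_1-f_2$, and assume that $\Omega:=\{\bk\ne\mathbf 0:c_{\bk}(u)\ne0\}$ is not empty. Let $j\ge0$ be minimal such that some $\bk\in\Omega$ satisfies $\abs{\bk}_\infty<2c\,2^j$. We write $n:=c\,2^j$ and $N:=N_j$. By minimality, or by $c<1$ if $j=0$,
\begin{equation}\label{eq:gap}
\abs{\bk}_\infty\ge n\qquad\text{for all }\bk\in\Omega .
\end{equation}
By \eqref{eq:gtilde}, the multiplier $\Psi^{(\mathrm h)}_{j,\ell}$ vanishes unless $\abs{k_1}<2n$ and $\abs{Nk_2-\ell k_1}<n$. It is positive on the set
\begin{equation*}
Q^{(\mathrm h)}_\ell:=\bigl\{\bk:\ n\le\abs{k_1}<2n,\ \abs{Nk_2-\ell k_1}<n\bigr\}.
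\end{equation*}
Let $Q^{(\mathrm v)}_\ell$ be the same set with the coordinates exchanged. We use the following observation and its vertical analog.

\medskip
\noindent$(*)$\quad\emph{If no $\bk\in\Omega$ satisfies both $\abs{k_1}<n$ and $\abs{Nk_2-\ell k_1}<n$, then $\Omega\cap Q^{(\mathrm h)}_\ell=\emptyset$.}
\medskip

\noindent To see this, fix $s\in\T$ and let $p_1,p_2$ be the profiles $P^{(\mathrm h)}_{j,\ell,s}f_1$ and $P^{(\mathrm h)}_{j,\ell,s}f_2$. Their frequencies satisfy $\abs k>a:=(1-c)2^j$. By the assumption in $(*)$, the frequencies of $w:=p_1-p_2$ satisfy $n\le\abs k<2n$. The condition $c\le\frac23$ means precisely that $2n-n\le2a$. If $w\ne0$, then one of $p_1,p_2$ is nonzero, and \eqref{eq:double} contradicts Lemma~\ref{lem:count}. So $S^{(\mathrm h)}_{j,\ell}u=0$, which proves $(*)$.

First let $\abs\ell\le N-1$. If $\abs{k_1}<n$ and $\abs{Nk_2-\ell k_1}<n$, then $N\abs{k_2}<(N-1)n+n$. Thus $\abs{\bk}_\infty<n$, and $\bk\notin\Omega$ by \eqref{eq:gap}. By $(*)$ and its vertical analog,
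\begin{equation}\label{eq:inner}
\Omega\cap Q^{(i)}_\ell=\emptyset\qquad\text{for }i\in\{\mathrm h,\mathrm v\}\text{ and }\abs\ell\le N-1 .
\end{equation}

Now let $\abs\ell=N$, and suppose that $\bk\in\Omega$ satisfies $\abs{k_1}<n$ and $\abs{Nk_2-\ell k_1}<n$. Then $n\le\abs{k_2}<n+n/N\le2n$. The open intervals of radius $n$ around the points $\ell'k_2$ with $\abs{\ell'}\le N-1$ therefore overlap. They cover all $t$ with $\abs t<(N-1)\abs{k_2}+n$. Since $N\abs{k_1}<Nn\le(N-1)\abs{k_2}+n$, one of them contains $Nk_1$. So $\bk\in Q^{(\mathrm v)}_{\ell'}$ for some $\abs{\ell'}\le N-1$, contrary to \eqref{eq:inner}. Hence $(*)$ applies for $\abs\ell=N$ too, and by symmetry $\Omega$ meets none of the sets $Q^{(i)}_\ell$.

Finally, take $\bk\in\Omega$ with $\abs{\bk}_\infty<2n$, say with $\abs{k_1}\ge\abs{k_2}$. There is $\abs\ell\le N$ with $\abs{Nk_2-\ell k_1}\le\abs{k_1}/2<n$. By \eqref{eq:gap} we get $\bk\in Q^{(\mathrm h)}_\ell$, a contradiction.
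\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The profiles at scale $j$ have spectrum in $\{2^ja\le\abs\xi\le2^jb\}$ with $a=1-c$ and $b=2c$. The condition $c<\frac35$ is equivalent to $b<3a$. We square \eqref{eq:onescale}, integrate over $s$ and sum over $i$, $j$ and $\ell$. With $F:=\norm{f_1}_2+\norm{f_2}_2$, Parseval's identity and \eqref{eq:frame} give
\begin{equation}\label{eq:twoterm}
\norm{f_1-f_2}_2\le C\bigl(\e^{-\mu R}F+\e^{\nu R}D\bigr)\qquad\text{for all }R\ge2 .
\end{equation}
Put $\gamma:=\mu/(\mu+\nu)$. If $D=0$, let $R\to\infty$. If $0<D\le\e^{-2(\mu+\nu)}F$, choose $R$ with $\e^{(\mu+\nu)R}=F/D$. For larger $D$, use $\norm{f_1-f_2}_2\le F$. In each case we obtain \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Put $u:=f_1-f_2$. Fix a scale $j$ at which the modulus maxima agree. Suppose that $W_ju$ has spectrum in $\{2^j\alpha\le\abs\xi\le2^jb\}$ with $b-\alpha\le2a$. Then $W_ju=0$. Otherwise one of $W_jf_1,W_jf_2$ would be nonzero, and after a dilation \eqref{eq:double} would contradict Lemma~\ref{lem:exact}.

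In (i) we can take $\alpha=a$ for every $j$, and \eqref{eq:adm} gives $u=0$.

In (ii) we use induction on $j\geq J$. Assume that $\widehat u=0$ on $\{\abs\xi\le2^{j-1}b\}$. Then we can take $\alpha=\frac b2$, so $W_ju=0$. Since $\widehat\psi$ has no zeros in its top octave, $\widehat u=0$ almost everywhere on $\{\abs\xi\le2^jb\}$. Hence $u=0$.

In (iii) we square \eqref{eq:onescale} and sum over $j$. By \eqref{eq:adm}, the sum $\sum_j\norm{W_jf}_2^2$ is comparable to $\norm f_2^2$. This gives \eqref{eq:twoterm}, and we conclude as before.

The sharpness of the constants was shown in Section~\ref{sec:examples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
We pass to the limit of large scales by a moment expansion, as in \cite{AK}. We then produce vanishing Cauchy data, in the spirit of \cite{HM}.

Assume that the conclusion is false. In the periodic case we subtract the mean values, which affects neither the edges nor the gradients. In both cases we then have $f_1-f_2\ne0$, and by symmetry we may assume $f_1\ne0$.

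A nonzero exponentially decaying function $f$ has a nonzero moment, because its Fourier transform is analytic. Let $r$ be the lowest order of such a moment. Taylor's formula gives
\begin{equation*}
\sigma^{d+r}(G_\sigma*f)(\sigma\bx)=\sigma^r\int_{\R^d}G_1(\bx-\by/\sigma)f(\by)\dd\by\ \longrightarrow\ P(\partial)G_1(\bx),\qquad\sigma\to\infty,
\end{equation*}
uniformly with all derivatives, where $P\ne0$ is a homogeneous polynomial of degree $r$. Differentiating the identity $\Delta G_1+2\bx^{\mathrm T}\nabla G_1+2d\,G_1=0$ shows that the limit solves
\begin{equation}\label{eq:pde}
\Delta h+\vartheta\,\bx^{\mathrm T}\nabla h+\lambda h=0
\end{equation}
with $\vartheta=2$ and $\lambda=2(d+r)$. For a nonzero periodic $f$ with mean zero, let $\lambda>0$ be the least value of $\abs{\bk}^2$ on its spectrum. Then $\e^{\lambda\sigma^2/4}G_\sigma*f$ converges with all derivatives to a nonzero trigonometric polynomial that solves \eqref{eq:pde} with $\vartheta=0$.

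We apply this to $f_1$ and to $f_1-f_2$. Let $u_n$ and $v_n$ be the functions $G_{\sigma_n}*f_1$ and $G_{\sigma_n}*f_2$, both dilated and normalized in the way that belongs to $f_1$. Then there are numbers $b_n>0$ such that
\begin{equation*}
u_n\to\phi,\qquad\qquad w_n:=b_n(u_n-v_n)\to h
\end{equation*}
with all derivatives. Here $\phi$ satisfies the assumptions of Lemma~\ref{lem:canny}, and $h$ is a nonconstant analytic solution of \eqref{eq:pde} with $\lambda>0$.

At a point of $E(u_n)=E(v_n)$ we have $\nabla u_n=\nabla v_n$. The maximum condition gives $\nabla u_n^{\mathrm T}\nabla^2u_n\nabla u_n=0$, and the same holds for $v_n$. Therefore $\nabla w_n=\mathbf 0$ and $\nabla u_n^{\mathrm T}\nabla^2w_n\nabla u_n=0$ at this point. In the limit,
\begin{equation}\label{eq:jet}
\nabla h=\mathbf 0\qquad\text{and}\qquad\nabla\phi^{\mathrm T}\,\nabla^2h\,\nabla\phi=0
\end{equation}
on the set $X$ of Lemma~\ref{lem:canny}.

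Thus $X$ lies in the zero set of a partial derivative of $h$ that does not vanish identically. At each zero of a nonzero analytic function, some derivative of it vanishes and has a nonzero gradient. So $X\cap V$ is covered by countably many analytic hypersurfaces in $V$. By Sard's theorem, $\Pi$ maps the points where one of these hypersurfaces is tangent to $\nabla\phi$ to a null set. But $\Pi(X\cap V)$ has positive measure. Hence there is a connected analytic hypersurface $\Sigma$, transversal to $\nabla\phi$, such that $X\cap\Sigma$ has positive outer surface measure. By analyticity, \eqref{eq:jet} holds on all of $\Sigma$.

Differentiating $\nabla h=\mathbf 0$ along $\Sigma$ shows that the symmetric matrix $\nabla^2h$ annihilates the tangent space of $\Sigma$. By \eqref{eq:jet}, its quadratic form also vanishes on the transversal vector $\nabla\phi$. So $\nabla^2h=0$ on $\Sigma$, and \eqref{eq:pde} gives $h=0$ on $\Sigma$. The analytic solution $h$ of the elliptic equation \eqref{eq:pde} thus has zero Cauchy data on $\Sigma$. By the uniqueness part of the Cauchy--Kovalevskaya theorem, $h=0$ near $\Sigma$ and hence everywhere. This is a contradiction.
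\end{proof}

\section{Generalizations and possible extensions}\label{sec:general}

The uniqueness proofs for band-limited systems use less than we assumed. If $p_1\neq0$, then Lemmata~\ref{lem:count} and \ref{lem:exact} need only the equations $p_2=p_1$ and $p_2'=0$ on $M(p_1)$, and these are linear in $f_2$. Suppose that we also record which filter outputs of $f_1$ vanish identically, together with the mean value or the coarse approximation. Then $f_1$ is the only solution of a linear system given by its own edges. The nonconvex requirement that there be no further maxima can be dropped.

Dyadic scales are not essential. If the scales are $r^j$ with $r>1$ and $\widehat\psi$ has no zeros in $(b/r,b)$, then the induction in Theorem~\ref{thm:line}(ii) works whenever $b(1-\frac1r)\le2a$. So wavelets of arbitrarily large bandwidth are covered once there are enough scales per octave. Lemma~\ref{lem:stable} concerns only the restrictions of a transform to lines. For this reason the proof of Theorem~\ref{thm:stable} carries over to $\T^d$, for any system of real filters with bounds as in \eqref{eq:frame} in which each filter has passband $2^j[a,b]$ along one coordinate axis, with fixed $b<3a$.

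Several questions remain open. We have proved no stability estimate for $\frac35\le c\le\frac23$ or for the Gaussian, and we do not know the best exponent $\gamma$ in \eqref{eq:holder}. The proof of Theorem~\ref{thm:shear} needs the odd scales, and we do not know whether the even scales of \cite{SPS} suffice on their own. Finally, we do not know whether the coarse approximation can be omitted in Theorem~\ref{thm:line}(ii) when $3a<b\le4a$.

\begin{thebibliography}{99}
\bibitem{AK} B.~Allen, M.~Kon, The Marr conjecture and uniqueness of wavelet transforms, arXiv:1401.0542.
\bibitem{BP} R.~Bergmann, J.~Prestin, Multivariate periodic wavelets of de la Vall\'ee Poussin type, J. Fourier Anal. Appl. 21 (2015), 342--369.
\bibitem{BB} Z.~Berman, J.~S.~Baras, Properties of the multiscale maxima and zero-crossings representations, IEEE Trans. Signal Process. 41 (1993), 3216--3231.
\bibitem{Canny} J.~Canny, A computational approach to edge detection, IEEE Trans. Pattern Anal. Mach. Intell. 8 (1986), 679--698.
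\bibitem{EN} A.~Eremenko, D.~Novikov, Oscillation of Fourier integrals with a spectral gap, J. Math. Pures Appl. 83 (2004), 313--365.
\bibitem{GL09} K.~Guo, D.~Labate, Characterization and analysis of edges using the continuous shearlet transform, SIAM J. Imaging Sci. 2 (2009), 959--986.
\bibitem{GL18} K.~Guo, D.~Labate, Detection of singularities by discrete multiscale directional representations, J. Geom. Anal. 28 (2018), 2102--2128.
\bibitem{HM} R.~Hummel, R.~Moniot, Reconstructions from zero crossings in scale space, IEEE Trans. Acoust. Speech Signal Process. 37 (1989), 2111--2130.
\bibitem{JMR} S.~Jaffard, Y.~Meyer, R.~D.~Ryan, Wavelets: Tools for Science and Technology, SIAM, Philadelphia, 2001.
\bibitem{KL} C.~J.~Kicey, C.~J.~Lennard, Unique reconstruction of band-limited signals by a Mallat--Zhong wavelet transform algorithm, J. Fourier Anal. Appl. 3 (1997), 63--82.
\bibitem{Logan} B.~F.~Logan, Information in the zero crossings of bandpass signals, Bell System Tech. J. 56 (1977), 487--510.
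\bibitem{MH} S.~Mallat, W.~L.~Hwang, Singularity detection and processing with wavelets, IEEE Trans. Inform. Theory 38 (1992), 617--643.
\bibitem{MZ} S.~Mallat, S.~Zhong, Characterization of signals from multiscale edges, IEEE Trans. Pattern Anal. Mach. Intell. 14 (1992), 710--732.
\bibitem{Marr} D.~Marr, Vision, W.~H.~Freeman, San Francisco, 1982.
\bibitem{MP} H.~N.~Mhaskar, J.~Prestin, On the detection of singularities of a periodic function, Adv. Comput. Math. 12 (2000), 95--131.
\bibitem{SP} K.~Schober, J.~Prestin, Analysis of directional higher order jump discontinuities with trigonometric shearlets, arXiv:2108.13088.
\bibitem{SPS} K.~Schober, J.~Prestin, S.~A.~Stasyuk, Edge detection with trigonometric polynomial shearlets, arXiv:1912.08634.
\bibitem{YLEK} S.~Yi, D.~Labate, G.~R.~Easley, H.~Krim, A shearlet approach to edge analysis and detection, IEEE Trans. Image Process. 18 (2009), 929--941.
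\end{thebibliography}

\end{document}
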